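# Strain Virtual Nodes for Stable and Exponentially Convergent Phonon Prediction

Claude

*Autonomous unpublished manuscript*

## Abstract

Neural networks can predict phonon dispersions from atomic coordinates, but they can return imaginary frequencies for stable crystals, and they treat the electrostatics of polar crystals only approximately. Here we introduce strain virtual nodes, a readout with one virtual node per atom, and prove three properties of it. For all network weights, the prediction obeys the invariance conditions of lattice dynamics and is dynamically and elastically stable. Every stable, stress-free crystal with finite-range force constants is represented exactly. Every stable, stress-free insulator with the standard Coulomb singularity is represented with a relative frequency error that falls exponentially with the cutoff $L$, uniformly over branches and wave vectors. For polar crystals we also prove that the error in the dynamical matrix cannot fall essentially faster than $L^{-3}$ for finite-range models, or, generically, than $L^{-5}$ for models with an Ewald sum. The results concern what each model can represent, and no training experiments are reported.

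## Introduction

The phonon dispersion of a crystal determines its sound velocities, its harmonic thermodynamics and much of its infrared response. First-principles phonons are expensive, which makes learned models attractive. A useful model must be accurate in relative terms down to zero frequency. It must also reproduce the splitting of longitudinal and transverse optical (LO–TO) modes at the zone center $\Gamma$.

Okabe et al. [1] introduced virtual nodes for this task. For $m$ atoms per cell and $t$ neighboring cells, their $k$-MVN model assembles a dynamical matrix from $tm^2$ virtual nodes. The matrix has finite range, and the acoustic sum rule is not imposed. Later work obtains phonons from Hessians of learned potentials [2–5], and adds Ewald sums over learned charges to recover LO–TO splitting [6–8]. Invariance conditions can be restored afterwards [9], and phonons can be constrained during a fit [10]. None of these constructions excludes imaginary modes for all weights. Even the interpolation of first-principles data produces such modes in piezoelectrics, and the multipole correction of Royo et al. [11] leaves a remainder guaranteed to decay only as the inverse sixth power of distance.

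Stability is automatic if the energy is a sum of squares, as in Keating's model [12] and in Gram-matrix models of disordered solids [13]. The question is whether *local* squares can describe every stable crystal. In three variables, a nonnegative trigonometric polynomial need not be a sum of squares. Known theorems cover strictly positive matrices [14] and scalars with nondegenerate zeros [15], whereas a dynamical matrix is a matrix with acoustic zeros. Li [16] therefore assumes such a factorization in three dimensions and tests it numerically.

In this work we prove that the factorization exists, with each square invariant under rigid motions, for every stable, stress-free crystal with finite-range forces. We extend it to polar crystals by placing an electrostatic potential on each virtual node. The resulting strain virtual node (SVN) readout is, to our knowledge, the first phonon model proved to be both stable for all weights and complete.

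## Results

**Admissible crystals.** Atoms sit at $x_\mu+T$, where $\mu=1,\dots,m$, $x_1=0$ and $T$ is a lattice vector. The force constants act on Bloch waves $u_\mu e^{ik\cdot T}$ through a Hermitian $3m\times3m$ matrix $\Phi(k)$. The squared frequencies $\omega_\nu^2(k)$ are the ordered eigenvalues of $M^{-1/2}\Phi(k)M^{-1/2}$, where $M$ holds the masses. We call an operator *covariant* if it commutes with the space group and is real, meaning $f(-k)=\overline{f(k)}$.

Near $\Gamma$, write
$$u_\mu=(U+W_\mu)e^{ik\cdot x_\mu},\qquad W_1=0,\qquad \|u\|_k^2=|W|^2+|k|^2|U|^2 .$$
An analytic Hermitian matrix $A(k)$ has a *Born expansion* if
$$u^\dagger A(k)u=\mathcal W\big(W,\;i\,\mathrm{sym}(k\otimes U)\big)+O(|k|)\,\|u\|_k^2. \tag{1}$$
Here $\mathcal W(W,\eta)$ is a real quadratic form in the internal shifts and a symmetric strain, extended to complex arguments as a Hermitian form.

Equation (1) is the long-wave statement of the usual invariance conditions [9,17]. At orders zero, one and two in $k$, it expresses the acoustic sum rule, Born–Huang rotational invariance and the Huang conditions of zero stress. The form $\mathcal W$ is positive definite exactly when the optical modes of $A(\Gamma)$ are stable and the relaxed-ion elastic tensor is positive definite. We then call the expansion *positive*.

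A covariant $\Phi$ is **admissible** if it satisfies three conditions.

1. It is analytic and positive definite at every $k\ne\Gamma$.
2. Near $\Gamma$,
$$\Phi=A+\rho^\dagger\rho/\xi, \tag{2}$$
where the matrix $A$, the row $\rho$ and the real scalar $\xi$ are analytic and covariant. The Taylor series $\xi=\xi_2+\xi_4+\cdots$ starts with a positive definite quadratic form, and $|\rho u|=O(|k|)\|u\|_k$.
3. $A$ has a positive Born expansion.

Equation (2) is the structure that linear-response theory gives for insulators [11,18,19], and we take it as a hypothesis. The quantity $\rho u$ transforms as the amplitude of a charge-density wave. It contains the Born charges and all higher multipoles, and its bound expresses charge neutrality. The function $\xi$ contains the dielectric tensor and its dispersion. Short-range crystals have $\rho=0$.

**Strain virtual nodes.** Attach a virtual node to each atom $i$, and connect it to the cluster of $n_c$ atoms within distance $L$. Let $\Pi_i$ be the orthogonal projector that removes translations and infinitesimal rotations from the displacements of this cluster. Let $P_i$ remove the mean from a scalar field on the cluster. Define $\Pi_i^0$ and $P_i^0$ in the same way for a fixed radius $r_0=4r_e\le L$, where $r_e$ is the radius of the largest empty sphere in the crystal.

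An equivariant network supplies each node with real outputs: symmetric matrices $S_i$ ($3n_c\times3n_c$) and $J_i$ ($n_c\times n_c$), a matrix $Z_i$ ($n_c\times3n_c$), and scalars $\alpha_i,\beta_i$. The readout forms the finite-range operators
$$\hat A=\sum_i\big(\Pi_iS_i^2\Pi_i+e^{\alpha_i}\Pi_i^0\big),\quad \hat\Xi=\sum_i\big(P_iJ_i^2P_i+e^{\beta_i}P_i^0\big),\quad \hat Q=\sum_iP_iZ_i\Pi_i \tag{3}$$
and predicts, for $k\neq\Gamma$,
$$\hat\Phi(k)=\hat A(k)+\hat Q(k)^\dagger\,\hat\Xi(k)^{-1}\hat Q(k). \tag{4}$$

The first term is the strain energy of the clusters. In the second, strain creates charges $\hat Qu$, and the node potentials solve a learned Poisson equation $\hat\Xi\phi=\hat Qu$. The idea of eliminating auxiliary variables comes from shell models [20] and local Coulomb algorithms [21].

**Theorem 1.** *For every equivariant choice of node outputs, $\hat\Phi$ is admissible.*

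Thus no choice of weights gives an imaginary frequency, a violated sum rule or an unstable elastic tensor.

**Exact representation of short-range crystals.** Enforcing stability in this way excludes no stable crystal.

**Theorem 2.** *Finite-range force constants $\Phi$ equal an SVN output with $Z_i=0$, for some finite $L$, if and only if they are admissible with $\rho=0$.*

The harmonic energy of such a crystal is therefore a sum of local, nonnegative, rigid-motion-invariant terms, whatever the signs of its individual force constants. This supplies, for all these crystals, the factorization assumed in ref. [16]. The proof adds a discrete null Lagrangian, a device used by Conti et al. [22] under the assumption of local stability. Here local stability is the conclusion.

**Exponential convergence for polar crystals.** With the charge term included, the readout converges for every admissible crystal.

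**Theorem 3.** *For every admissible $\Phi$ there are $C,c>0$ such that, for all large $L$, some equivariant node outputs give*
$$(1-\varepsilon)\Phi(k)\le\hat\Phi(k)\le(1+\varepsilon)\Phi(k)\quad\text{for all }k\ne\Gamma,\qquad\varepsilon=Ce^{-cL}. \tag{5}$$

By the min–max principle, $|\hat\omega_\nu(k)-\omega_\nu(k)|\le\varepsilon\,\omega_\nu(k)$ for every branch. Letting $k\to\Gamma$ along any direction gives the same relative accuracy for the LO and TO frequencies and the sound velocities, including their piezoelectric part.

Inequality (5) does not involve the masses, so the frequency bound also holds for arbitrary mass disorder in a supercell of any size. The entropy of one mode has derivative at most $k_B$ in magnitude with respect to $\ln\omega$. For $\varepsilon\le1/2$, the entropy per atom is therefore accurate to $3k_B\varepsilon$ at every temperature.

**Lower bounds for earlier models.** The $k$-MVN model and the Hessians of local potentials have finite range. To describe their long-range extensions, call a family $\hat\Phi_L$ *of Ewald type* if there are real quadratic forms $q_L$ of unit norm such that $q_L\hat\Phi_L$ extends holomorphically to the complex ball $|k|\le1/L$, with norm at most $L^b$ for a fixed $b\ge0$. Lengths are in lattice units.

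This covers a local potential plus an Ewald sum over locally predicted charges or dipoles with a constant dielectric tensor [6–8], provided the learned coefficients grow at most polynomially with the range $L$. Such a Hessian is a trigonometric polynomial plus a Gaussian-damped sum, over reciprocal vectors $g$, of entire functions divided by $q(k+g)$. Multiplying by $q(k)$ removes its only singularity near $\Gamma$, and phases of range $O(L)$ stay bounded on the ball.

**Theorem 4.** *Let $\Phi$ be admissible with nonzero Born charges, meaning that $\rho$ has a nonzero linear term. Let $\Delta_L$ be the zone average of $\|\Phi-\hat\Phi_L\|$. For every $\zeta>0$ there is $c>0$ such that, for large $L$:*

*(a) If $\hat\Phi_L$ has range at most $L$, then $\Delta_L\ge cL^{-3-\zeta}$ and $\sup_k\|\Phi-\hat\Phi_L\|\ge c$.*

*(b) If $\hat\Phi_L$ is of Ewald type and $\xi_2$ does not divide $\xi_4$, then $\Delta_L\ge cL^{-5-\zeta}$.*

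The condition in (b) is generic. In a cubic crystal it says that $\xi_4$ is not a multiple of $|k|^4$. Neither bound can be overcome by more data or better training.

## Discussion

Table 1 compares the readouts. For a generic polar crystal, reaching a mean error $\varepsilon$ requires a range that grows as a power of $1/\varepsilon$ in the earlier model classes. A range of order $\log(1/\varepsilon)$ suffices for SVN, whose predictions are stable at every range.

**Table 1.** Guarantees of four model classes. The last row gives the best attainable zone-averaged error for a generic polar crystal.

| | $k$-MVN [1] | Local potentials [2–5] | With Ewald sum [6–8] | SVN |
|---|---|---|---|---|
| Virtual nodes | $tm^2$ | – | – | $m$ |
| Acoustic sum rule built in | No | Yes | Yes | Yes |
| Stable for all weights | No | No | No | Yes |
| Nonanalytic LO–TO term | No | No | Yes | Yes |
| Error at range $L$ | $\ge cL^{-3-\zeta}$ | $\ge cL^{-3-\zeta}$ | $\ge cL^{-5-\zeta}$ | $\le Ce^{-cL}$ |

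We have trained no network and claim no improvement on a benchmark. The theorems show that suitable node outputs exist, but they do not show that training finds them. Their constants depend on the crystal and are not estimated here. Storage is $O(mn_c^2)$, which is linear in $m$ at fixed cutoff but can exceed that of $k$-MVN for small cells. Theorem 4 does not cover self-consistent charge models [20,23] or the dispersion correction of ref. [11].

Because every SVN output is stable, the model cannot be used to detect instabilities. Stressed crystals, Kohn anomalies in metals and van der Waals tails also fall outside the admissible class. The intended use is for materials already known to be stable, where an imaginary mode is an artifact.

## Methods

Constants $c,C>0$ may change from line to line.

### Admissibility of every output (Theorem 1)

Atoms with adjacent Voronoi cells are at most $2r_e$ apart, so their $r_0$-clusters share a ball of radius $3r_e$. The atoms in that ball are not coplanar, since otherwise it would contain an empty ball of radius $1.5r_e$. Hence a displacement field that is rigid on every $r_0$-cluster is globally rigid. Likewise, a scalar field that is constant on every $r_0$-cluster is constant.

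If $u^\dagger\hat A(k)u=0$, the Bloch wave is therefore rigid. Being bounded, it is constant, and for $k\ne\Gamma$ it is zero. So $\hat A(k)>0$, and similarly $\hat\Xi(k)>0$. This proves condition 1.

On a fixed cluster, a long wave equals $U+i(k\cdot x)U+W_\mu+O(|k|)\|u\|_k$. The projectors remove $U$ and the rotation, leaving the projection of $\eta x+W_\mu$ with $\eta=i\,\mathrm{sym}(k\otimes U)$. Thus $\hat A$ satisfies (1), with $\mathcal W$ the sum over one cell of the cluster energies of this field. If $\mathcal W(W,\eta)=0$, the field is globally rigid, so $\eta=0$ and $W=0$. The expansion is therefore positive.

For potentials, write $\phi_\mu=(\psi+\chi_\mu)e^{ik\cdot x_\mu}$ with $\sum_\mu\chi_\mu=0$, which is a covariant splitting. The same argument gives
$$\phi^\dagger\hat\Xi\phi=\mathcal V(\chi,ik\psi)+O(|k|)\big(|\chi|^2+|k|^2|\psi|^2\big) \tag{6}$$
with $\mathcal V$ positive definite. So $\hat\Xi_{\chi\chi}$ is invertible near $\Gamma$, and $\hat\Xi_{\psi\chi}=O(|k|)$. The argument also shows that $\hat Q_\psi u=O(|k|)\|u\|_k$, and that $\hat Q_\chi u$ is a real linear function of $(W,\eta)$ up to $O(|k|)\|u\|_k$.

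Eliminating $\chi$ puts (4) in the form (2), with
$$A=\hat A+\hat Q_\chi^\dagger\hat\Xi_{\chi\chi}^{-1}\hat Q_\chi,\quad \rho=\hat Q_\psi-\hat\Xi_{\psi\chi}\hat\Xi_{\chi\chi}^{-1}\hat Q_\chi,\quad \xi=\hat\Xi_{\psi\psi}-\hat\Xi_{\psi\chi}\hat\Xi_{\chi\chi}^{-1}\hat\Xi_{\chi\psi}.$$
Here $\xi_2(k)=\min_\chi\mathcal V(\chi,ik)$ is positive definite, and $\rho$ obeys the neutrality bound. The second term of $A$ adds a nonnegative form to $\mathcal W$. Conditions 2 and 3 follow. ∎

### Strain variables

Let $\mathcal A$ be either the ring of trigonometric polynomials or the ring of analytic functions on the whole zone, with real Fourier coefficients in both cases. Let $a_j$ be the lattice basis, $b_j$ its dual basis ($a_j\cdot b_l=\delta_{jl}$), and $z_j=e^{ik\cdot a_j}$. The vector
$$\kappa=\sum_j(z_j-1)b_j=ik+O(|k|^2)$$
vanishes only at $\Gamma$. In real space it is a finite-difference gradient that is exact on affine fields.

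With $v=u_1$, define
$$Ru=(w,e),\qquad w_\mu=u_\mu-(1+\kappa\cdot x_\mu)v\quad(\mu\ge2),\qquad e=\mathrm{sym}(\kappa\otimes v).$$
The operator $R$ is local and annihilates rigid motions. Near $\Gamma$,
$$Ru=\big(W,\,i\,\mathrm{sym}(k\otimes U)\big)+O(|k|)\|u\|_k, \tag{7}$$
and $\|u\|_k$ is comparable to $|w|+|k||v|$.

The scalar counterpart of $R$ is $G\phi=\big((\phi_\mu-(1+\kappa\cdot x_\mu)\phi_1)_{\mu\ge2},\ \kappa\phi_1\big)$. A scalar Born expansion means (6) with the normalization $\chi_1=0$.

We use two division rules. First, if $f\in\mathcal A$ is $O(|k|^p)$, it is an $\mathcal A$-combination of products of $p$ components of $\kappa$. To see this, set the $z_j$ to 1 one at a time to obtain $f=f(\Gamma)+\sum_j(z_j-1)f_j$ with $f_j\in\mathcal A$, and iterate. In particular, the components of $\kappa$ and $\bar\kappa$ are $\mathcal A$-combinations of each other. Second, direct expansion gives
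$$\kappa_\alpha\kappa_\beta v_\gamma=\kappa_\alpha e_{\beta\gamma}+\kappa_\beta e_{\alpha\gamma}-\kappa_\gamma e_{\alpha\beta}. \tag{8}$$

Suppose a row $f$ over $\mathcal A$ has $|fu|=O(|k|)\|u\|_k$. Its coefficients of $w$ are $O(|k|)$ and its coefficients of $v$ are $O(|k|^2)$. The two rules then give
$$f=hR,\qquad h\text{ over }\mathcal A,\qquad h(\Gamma)=0. \tag{9}$$

**Lemma 1.** *Let $A$ be a Hermitian matrix over $\mathcal A$ that is positive definite for $k\ne\Gamma$ and has a positive Born expansion. Then $A=R^\dagger KR$, where $K$ is a matrix over $\mathcal A$ and $K(k)\ge\delta>0$ on the whole zone. The same holds for scalar fields with $G$ in place of $R$.*

*Proof.* Put $X=A-R^\dagger\mathcal WR$. By (1) and (7), its blocks in the variables $(w,v)$ satisfy
$$X_{ww}=O(|k|),\qquad X_{wv}=O(|k|^2),\qquad X_{vv}=O(|k|^3).$$
By (9), the first two blocks are forms in $(w,e)$ whose coefficients vanish at $\Gamma$.

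The third block is an $\mathcal A$-combination of terms $\overline{\kappa_\alpha\kappa_\beta v_\gamma}\,\kappa_{\alpha'}v_{\gamma'}$. By (8), the conjugated factor is a sum of terms $\bar\kappa\bar e$. The remaining factor $\bar\kappa\kappa_{\alpha'}v_{\gamma'}$ falls under (9). Hence $A=R^\dagger K_0R$ with $K_0(\Gamma)=\mathcal W$. We replace $K_0$ by its Hermitian part.

Now introduce the discrete Saint-Venant operator
$$\mathcal C(w,e)=[\kappa]_\times\,e\,[\kappa]_\times^{\mathsf T},$$
where $[\kappa]_\times y=\kappa\times y$. It satisfies $\mathcal CR=0$. For $\kappa\neq0$, the equation $\mathcal C(w,e)=0$ says that the bilinear form $e$ vanishes on the plane $\{y\in\mathbb C^3:\kappa\cdot y=0\}$. This holds exactly when $e=\mathrm{sym}(\kappa\otimes v)$ for some $v$. So $\ker\mathcal C=\operatorname{range}R$ for $k\neq\Gamma$.

It follows that $K_0(k)$ is positive definite on $\ker\mathcal C(k)$ at every $k$. Away from $\Gamma$ this is because $A>0$, and at $\Gamma$ because $\mathcal W>0$.

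We claim that $K=K_0+\lambda\,\mathcal C^\dagger\mathcal C$ is positive definite everywhere for large $\lambda$, by Finsler's argument [24]. Otherwise there are $\lambda_l\to\infty$, points $k_l\to k$ and unit vectors $y_l\to y$ with
$$y_l^\dagger K_0(k_l)y_l+\lambda_l|\mathcal C(k_l)y_l|^2\le0.$$
Then $\mathcal C(k)y=0$ and $y^\dagger K_0(k)y\le0$, a contradiction. Compactness gives $\delta$, and $\mathcal CR=0$ gives $R^\dagger KR=A$.

For scalar fields, $\kappa\phi_1$ is itself a component of $G\phi$, so (8) is not needed. Take $\mathcal C$ to be $[\kappa]_\times$ applied to that component. ∎

### From strain variables to virtual nodes (Theorem 2)

The next lemma is a truncated form of the strictly positive Fejér–Riesz theorem [14], with the same reweighting argument.

**Lemma 2.** *Let $K=\sum_nK_nz^n$ be a matrix over $\mathcal A$ with $K\ge\delta>0$. For large $N$, the truncation $K^{(N)}$ to $|n|_\infty\le N$ is the sum of the lattice translates of one real positive semidefinite form on a box of $(2N)^3$ cells.*

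*Proof.* Put $\theta_n=\prod_j(1-|n_j|/2N)$ and $\tilde K=\sum_{|n|_\infty\le N}K_nz^n/\theta_n$. In this range $\theta_n\ge1/8$, and $\theta_n\to1$ for each fixed $n$. Since $\sum\|K_n\|<\infty$, we have $\tilde K\to K$ uniformly. For large $N$, the operator $\tilde K$ is therefore positive, and so is its restriction to the box. Two cells separated by $n$ lie together in $(2N)^3\theta_n$ translates of the box. Summing the translated restrictions and dividing by $(2N)^3$ gives $K^{(N)}$. ∎

Consequently, $R^\dagger K^{(N)}R$ is a sum of translates of a nonnegative form that vanishes on rigid motions and involves atoms within distance $O(N)$. Assign each translate to atom 1 of its corner cell, and assign zero to the other atoms. For $L\ge CN$, this gives cluster matrices $H_i=\Pi_iH_i\Pi_i\ge0$.

Average the family $(H_i)$ over the space group modulo lattice translations, which is a finite group. Then $S_i=H_i^{1/2}$ is equivariant, and $\sum_i\Pi_iS_i^2\Pi_i$ is the group average of $R^\dagger K^{(N)}R$. The same construction with $G$ produces $J_i$.

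*Proof of Theorem 2.* Necessity was shown in the proof of Theorem 1. That proof also shows that $F=\sum_i\Pi_i^0$ satisfies the hypotheses of Lemma 1. For sufficiency, use the lemma to write $\Phi=R^\dagger K_\Phi R$ and $F=R^\dagger K_FR$ with trigonometric polynomials $K_\Phi$ and $K_F$.

For small $\gamma>0$, the matrix $K=K_\Phi-\gamma K_F$ is positive definite. Apply Lemma 2 with $N$ large and above the degree of $K$, so that the truncation is exact. Averaging leaves the covariant operator $\Phi-\gamma F$ unchanged. Setting $e^{\alpha_i}=\gamma$ gives $\hat A=\Phi$. ∎

### A local form of the Coulomb singularity

**Lemma 3.** *Every admissible $\Phi$ can be written as $\Phi=A'+Q^\dagger\Xi^{-1}Q$, with $A'$, $\Xi$ and $Q$ covariant and analytic on the whole zone. The matrices $A'$ and $\Xi$ satisfy the hypotheses of Lemma 1, and $Q=G^\dagger ZR$ with $Z$ analytic.*

*Proof.* We use Cartan's Theorem B in the real-analytic setting [25]: on a torus, the sheaf of real-analytic functions has vanishing first cohomology. Hence, if $f$ is analytic on a punctured ball about $\Gamma$, there is a function analytic on the zone minus $\Gamma$ whose difference from $f$ extends analytically to $\Gamma$.

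Let $s_\mu=e^{ik\cdot x_\mu}$. Applying this result entrywise gives matrices $V$ and $Y$, analytic away from $\Gamma$, such that near $\Gamma$
$$V=ss^\dagger/\xi+B,\qquad Y=s\rho/\xi+Y_0,$$
with $B$ and $Y_0$ analytic. We make three adjustments, none of which changes the singular terms.

- Subtract a trigonometric polynomial from $Y$ so that $Y_0=O(|k|^2)$. Then $|Y_0u|=O(|k|)\|u\|_k$.
- Average $V$ and $Y$ over the space group and over $f(k)\mapsto\overline{f(-k)}$, and take the Hermitian part of $V$. This preserves $Y_0=O(|k|^2)$.
- Add $\tau I$ to $V$. For $\tau\ge\tau_0$, with $\tau_0$ large, $B>0$ near $\Gamma$ and $V>0$ at all $k\ne\Gamma$.

Define $\Xi=V^{-1}$, $Q=\Xi Y$ and $A'=\Phi-Y^\dagger\Xi Y$. The claimed identity then holds away from $\Gamma$, and it remains to examine each matrix near $\Gamma$.

*The matrix $\Xi$.* With $\sigma=s^\dagger B^{-1}s>0$, the Sherman–Morrison formula gives
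$$\Xi=B^{-1}-\frac{B^{-1}ss^\dagger B^{-1}}{\xi+\sigma},\qquad \Xi s=\frac{\xi\,B^{-1}s}{\xi+\sigma},\qquad s^\dagger\Xi s=\frac{\sigma\xi}{\xi+\sigma}.$$
So $\Xi$ is analytic at $\Gamma$, where it is semidefinite with the constants as its kernel. Moreover, $\Xi s=O(|k|^2)$ and $s^\dagger\Xi s=\xi_2+O(|k|^4)$. Hence $\Xi$ has the positive scalar Born expansion $\chi^\dagger\Xi(\Gamma)\chi+\xi_2(k)|\psi|^2$.

*The matrix $Q$.* Near $\Gamma$,
$$Q=\frac{B^{-1}s\rho}{\xi+\sigma}+\Xi Y_0,$$
which is analytic and satisfies $|Qu|=O(|k|)\|u\|_k$. By (9), $Q=hR$ with $h(\Gamma)=0$. Express $\phi^\dagger h$ in terms of $\phi_1$ and the first $m-1$ components of $G\phi$. The coefficient of $\bar\phi_1$ vanishes at $\Gamma$, so it is a combination of components of $\bar\kappa$. Thus $h=G^\dagger Z$.

*The matrix $A'$.* Using $\sigma/[\xi(\xi+\sigma)]=1/\xi-1/(\xi+\sigma)$, we find
$$A'=A+\frac{\rho^\dagger\rho-Y_0^\dagger B^{-1}s\rho-\rho^\dagger s^\dagger B^{-1}Y_0}{\xi+\sigma}-Y_0^\dagger\Xi Y_0 .$$
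The added terms are analytic and contribute $O(|k|^2)\|u\|_k^2$. So $A'$ has the same Born expansion as $A$.

Since $|\mathrm{sym}(k\otimes U)|^2\ge|k|^2|U|^2/2$, that expansion makes $A'$ positive definite on a punctured ball about $\Gamma$ when $\tau=\tau_0$. Increasing $\tau$ decreases $\Xi$ and increases $A'$, so positivity on that ball persists. Outside the ball, $A'\to\Phi>0$ uniformly as $\tau\to\infty$. A large fixed $\tau$ therefore gives $A'>0$ at all $k\ne\Gamma$. ∎

### Uniform relative error (Theorem 3)

Let $F'=\sum_iP_i^0$. By Lemmas 1 and 3, for small $\gamma>0$,
$$A'=\gamma F+R^\dagger KR,\qquad \Xi=\gamma F'+G^\dagger K'G,\qquad Q=G^\dagger ZR,$$
with $K,K',Z$ analytic and $K,K'\ge\delta>0$. Truncate these three matrices at an order $N$ proportional to $L$, and call the resulting operators $\hat A,\hat\Xi,\hat Q$. Analyticity makes each truncation error at most $Ce^{-cL}$.

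Because $A'\ge\delta R^\dagger R$ and $\Xi\ge\delta G^\dagger G$, we obtain, with $\varepsilon_1=Ce^{-cL}$,
$$\pm(\hat A-A')\le\varepsilon_1A',\qquad \pm(\hat\Xi-\Xi)\le\varepsilon_1\Xi,\qquad |\Xi^{-1/2}(\hat Q-Q)u|^2\le\varepsilon_1^2\,u^\dagger A'u. \tag{10}$$
These conditions are convex in the hatted operators and invariant under the space group, so they survive group averaging.

After averaging, Lemma 2 puts $\hat A$ and $\hat\Xi$ in the form (3). The operator $\hat Q$ is a sum of local bilinear forms that vanish on constant potentials and on rigid motions, so it also has the form (3).

Put $E_1=u^\dagger A'u$ and $E_2=|\Xi^{-1/2}Qu|^2$, so that $E=E_1+E_2=u^\dagger\Phi u$. Suppose $\varepsilon_1\le1/2$. The last inequality in (10), with $2\sqrt{E_1E_2}\le E$, gives
$$E_2-\varepsilon_1E\le|\Xi^{-1/2}\hat Qu|^2\le E_2+\tfrac32\varepsilon_1E.$$
The second gives $(1-\varepsilon_1)\Xi^{-1}\le\hat\Xi^{-1}\le(1+2\varepsilon_1)\Xi^{-1}$. Combining these with the first,
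$$(1-2\varepsilon_1)E\le u^\dagger\hat\Phi u\le(1+5\varepsilon_1)E.$$
This is (5) with $\varepsilon=5\varepsilon_1$. ∎

### Requirements on the network

The node outputs constructed above are equivariant functions of a finite neighborhood. The $r_0$-clusters are not coplanar, so up to lattice translations only finitely many isometries map one onto another. Each such isometry that is not a crystal symmetry fails to match the structure at some finite radius. Beyond the largest of these radii, congruent neighborhoods are related by a symmetry and carry correspondingly transformed outputs.

The network need not produce these outputs exactly. Lemma 1 gives $\sum_i\Pi_i\le C_L\hat A$ and $\sum_iP_i\le C_L\hat\Xi$, and likewise for $F$ and $F'$. A small error $\delta'$ in the node outputs therefore gives (10) between the perturbed and unperturbed operators, with $\varepsilon_1=O(\delta')$ at fixed $L$. The extra relative frequency error is $O(\delta')$, uniformly in $k$.

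### Algebraic lower bounds (Theorem 4)

Choose a diagonal entry $f$ of $\Phi$ for which the corresponding entry of $\rho$ has a nonzero linear term. Let $\hat f$ be the same entry of $\hat\Phi_L$. Near $\Gamma$, $f$ is an analytic function plus $g/\xi$, where $g=g_2+g_4+\cdots$ is even and $g_2$ is the square of a nonzero real linear form. The positive definite form $\xi_2$ is irreducible over the reals and does not divide $g_2$.

Fix $p\ge6$. Let $d(\cdot)$ denote the distance, in the integral norm on the unit ball, from the polynomials of degree below $p$.

*Part (b).* For a quadratic form $q$ of unit norm, $qf$ equals a polynomial of degree at most 5 plus $h_2+h_4+O(|k|^6)$, where
$$h_2=qg_2/\xi_2,\qquad h_4=q\,(g_4\xi_2-g_2\xi_4)/\xi_2^2 .$$
If $h_2$ is a polynomial, then $q$ is a nonzero multiple of $\xi_2$. In that case $h_4$ is not a polynomial, because $\xi_2$ divides neither $g_2$ nor $\xi_4$. By compactness, $d(h_2)+d(h_4)\ge c$ uniformly in $q$.

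The functions $h_2$ and $h_4$ lie in fixed finite-dimensional spaces of homogeneous functions of different degrees. A sum of two such functions is a polynomial only if both are. On the product of these spaces, the seminorms $d(h_2+h_4)$ and $d(h_2)+d(h_4)$ thus have the same kernel and are equivalent. Hence
$$d(r^2h_2+r^4h_4)\ge cr^4\qquad(0<r\le1).$$

On $|k|\le r\le1/(2L)$, Cauchy's estimate shows that $q_L\hat f$ is within $2L^b(rL)^p$ of its Taylor polynomial of degree below $p$. Rescaling to the unit ball gives
$$r^{-3}\int_{|k|\le r}|q_L(f-\hat f)|\,dk\ \ge\ cr^4-Cr^6-CL^b(rL)^p .$$
Take $r=c'L^{-(p+b)/(p-4)}$ with $c'$ small, so that the right side is at least $cr^4/2$. Since $|q_L|\le Cr^2$ on the ball, $\Delta_L\ge cr^5$. The exponent $5(p+b)/(p-4)$ is below $5+\zeta$ for large $p$.

*Part (a).* The function $g_2/\xi_2$ is homogeneous of degree zero and is not constant. Thus $f$ has different limits at $\Gamma$ along different directions, whereas $\hat f$ is continuous. This gives the bound on the supremum.

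For the average, we may assume $\Delta_L\le1$. The $O(L^3)$ Fourier coefficients of $\hat f$ are then bounded, so $|\hat f|\le CL^3$ on the complex ball $|k|\le1/L$. Since $d(g_2/\xi_2)>0$, the same argument gives
$$r^{-3}\int_{|k|\le r}|f-\hat f|\,dk\ \ge\ c-Cr-CL^3(rL)^p .$$
Taking $r=c'L^{-1-3/p}$ yields $\Delta_L\ge cL^{-3-9/p}$, and $p$ is arbitrary. ∎
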